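\documentclass[11pt]{amsart}
\usepackage[right=3cm, left=3cm, top=2cm]{geometry}
\usepackage{enumerate, amssymb}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\fkX}{\mathfrak{X}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bh}{\B(\h)}
\newcommand{\uh}{\mathcal{U}(\h)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\newcommand{\bt}{\mathbf{t}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
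\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}

\begin{document}

\title{Approximate conjugacy of E$_0$-semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta$ be any E$_0$-semigroup on $\bh$ which does not consist of automorphisms. We show that every E$_0$-semigroup is a point-$\sigma$-weak limit of conjugates of $\beta$, and that the approximation can be made continuously in parameters. The cocycle-equivalence class of $\beta$ is contractible in this topology, and it contains $\sigma$-weakly continuous families which are not continuous in the sense of Hirshberg and Markiewicz. This settles their question for all E$_0$-semigroups. We also show that a generic E$_0$-semigroup is of type III and has only scalar local cocycles.
\end{abstract}
\maketitle

Throughout, $\h$ denotes a separable infinite-dimensional Hilbert space. By an \emph{E$_0$-semigroup} on $\bh$ we mean a semigroup $\beta=\{\beta_t\}_{t\geq 0}$ of unital $*$-endomorphisms, with $\beta_0=\id$, whose orbits are $\sigma$-weakly continuous. The standard reference is \cite{arv-monograph}. We call $\beta$ \emph{proper} if it does not consist of automorphisms.

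We are concerned with the position of the cocycle-equivalence classes inside the space $\cale$ of all E$_0$-semigroups on $\bh$, with the topology of point-$\sigma$-weak convergence, locally uniformly in time. There are many such classes. Arveson \cite{arv-analogues} classified those of type I by their index, Powers \cite{powers} found the first one of type III, and Tsirelson \cite{tsirelson} constructed uncountably many of types II and III; see \cite{izumi-srinivasan, floricel} for later constructions. Our main result is that the topology detects none of these distinctions: \emph{the conjugacy class of every proper E$_0$-semigroup is dense in $\cale$} (Theorem~\ref{thm-dense}). This is the counterpart for E$_0$-semigroups of Halmos's conjugacy lemma in ergodic theory \cite{halmos}.

The question which led to this theorem is due to Hirshberg and Markiewicz \cite{hm}, and we use their terminology. Give $\uh$ the strong operator topology. Let $C_\beta$ be the set of unitary $\beta$-cocycles, that is, of continuous maps $U:\rr_+\to\uh$ with $U_{s+t}=U_s\beta_s(U_t)$, with the compact-open topology. Put $\pi(U)_t=\Ad U_t\circ\beta_t$ and $\cale_\beta=\pi(C_\beta)$. The fibers of $\pi$ are the orbits of the gauge group $G_\beta=\pi^{-1}(\beta)$. A family $\{\alpha^x : x\in\fkX\}$ of E$_0$-semigroups over a compact Hausdorff space is \emph{$\sigma$-weakly continuous} if $(x,t)\mapsto\alpha^x_t(A)$ is $\sigma$-weakly continuous for each $A$. A family in $\cale_\beta$ is \emph{continuous} if it is continuous for the quotient topology of $C_\beta/G_\beta$, and \emph{trivializable} if it lifts to a continuous map into $C_\beta$.

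It is proved in \cite{hm} that when $G_\beta$ is a Lie group, the quotient topology makes $\cale_\beta$ a classifying space for $G_\beta$, so that continuous families correspond to principal bundles. It is also proved there that $\sigma$-weakly continuous families of automorphism groups are trivializable, which is Wigner's theorem with a parameter. Whether $\sigma$-weak continuity implies continuity for other E$_0$-semigroups was left open.

We show that the implication fails for every proper $\beta$, already over $[0,1]$ (Theorem~\ref{thm-question}). What survives of Wigner's theorem is an asymptotic form, and this holds in complete generality: every $\sigma$-weakly continuous family of E$_0$-semigroups, of arbitrary types, is the endpoint of a path of trivializable families in $\cale_\beta$ (Theorem~\ref{thm-homotopy}). In particular $\cale_\beta$ is contractible in the $\sigma$-weak topology, whatever the gauge group may be.

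The space $\cale$ is Polish, and in the last section we determine the local cocycles of its generic element: they are all scalar (Theorem~\ref{thm-generic}). A generic E$_0$-semigroup is therefore of type III, its gauge group is $\rr$, and its product system has no non-trivial subsystem. Gauge groups beyond type I were computed for classes of type II examples in \cite{app, jm}. We know of no published type III example with either of the last two properties.

The density theorem is proved by passing through the CCR flow $\gamma$ of index one. That type I semigroups are dense is to be expected, since completely positive semigroups with bounded generators have type I dilations \cite{arv-dilations}. The difficulty lies in approximating $\gamma$ by an arbitrary $\beta$, which may have no units at all. For this we show that every product system has sections which are multiplicative up to $\epsilon$, uniformly over all times (Theorem~\ref{thm-sections}).

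\section{Preliminaries}

In this section we collect the facts about product systems which we need, and describe the topology of $\cale$. Inner products are linear in the first variable, and $|\xi\rangle\langle\eta|$ is the operator $\zeta\mapsto\ip{\zeta}{\eta}\xi$. If $W:\h\to\K$ is unitary, $W\cdot\alpha$ denotes the conjugate semigroup $\Ad W\circ\alpha_t\circ\Ad W^*$.

The product system of $\alpha$ consists of the Hilbert spaces
$$
E_t=E^\alpha_t=\{x\in\bh : \alpha_t(A)x=xA \text{ for all } A\in\bh\},\qquad y^*x=\ip{x}{y}1 .
$$
For $x\in E_t$ we have $\|x\xi\|=\|x\|\,\|\xi\|$. Multiplication identifies $E_s\otimes E_t$ with $E_{s+t}$. It also identifies $E_t\otimes\h$ with $\h$, and then $\alpha_t(A)=1\otimes A$. If $\eta$ is a unit vector and $\zeta\in\h$, the operator
\begin{equation}\label{eq-elements}
\xi\mapsto\alpha_t(|\xi\rangle\langle\eta|)\zeta
\end{equation}
belongs to $E_t$, and it equals $x$ when $\zeta=x\eta$ with $x\in E_t$. If $\alpha$ is proper, then $\dim E_t>1$ for all $t>0$. A \emph{unit} is a strongly continuous semigroup of isometries $u_t\in E_t$, and $\alpha$ is of \emph{type III} if it has none. A normal state $\omega$ is \emph{absorbing} if $\|\rho\circ\alpha_t-\omega\|\to0$ as $t\to\infty$ for every normal state $\rho$.

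\begin{theorem}[Arveson]\label{thm-arveson}
\
\begin{enumerate}
\item E$_0$-semigroups with isomorphic product systems are cocycle conjugate \cite{arv-analogues}.
\item If there is a Borel family of isometries $v_t\in E^\alpha_t$, $t>0$, such that $v_sv_t$ is always a scalar multiple of $v_{s+t}$, then $\alpha$ has a unit. (This is the triviality of Borel multipliers on $(0,\infty)$; see \cite[Chapter 3]{arv-monograph}.)
\item Every finite list of positive numbers with sum one is the list of non-zero eigenvalues of the density of an absorbing state of some E$_0$-semigroup \cite{arv-pure}.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{cooper}]\label{thm-cooper}
A strongly continuous semigroup of isometries $T_t$ such that $T_t^*\to0$ strongly as $t\to\infty$ is unitarily equivalent to the right shift on $L^2(\rr_+;M)$ for some Hilbert space $M$.
\end{theorem}

The shift on $L^2(\rr_+)$ is irreducible, so the reducing subspaces in this model are the spaces $L^2(\rr_+;M')$ with $M'\subseteq M$.

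We realize the Fock space over $L^2(\rr_+)$ as $\Gamma=\bigoplus_{n\geq0}L^2(\Delta_n)$, where $\Delta_n=\{0<s_1<\dots<s_n\}$. Its elements are thus functions of a finite set $\omega\subset(0,\infty)$, and the vacuum $\Omega$ is the indicator of the empty set. Let $\Gamma_t$ be the corresponding space for subsets of $(0,t)$. Cutting $\omega$ at $t$ and translating the right-hand part back to the origin identifies $\Gamma$ with $\Gamma_t\otimes\Gamma$. The CCR flow of index one is $\gamma_t(A)=1\otimes A$, and $E^\gamma_t=\Gamma_t$.

Choose a norm dense sequence $(\rho_k)$ of normal states, and give $\cale$ the metric
$$
d(\alpha,\alpha')=\sum_{k=1}^\infty 2^{-k}\sup_{t\leq k}\|\rho_k\circ\alpha_t-\rho_k\circ\alpha'_t\| .
$$
We refer to the resulting topology as the $\sigma$-weak topology, and use it on other separable Hilbert spaces as well.

\begin{lemma}\label{lem-topology}
\
\begin{enumerate}
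\item A family $\{\alpha^x:x\in\fkX\}$ is $\sigma$-weakly continuous if and only if $x\mapsto\alpha^x$ is a continuous map into $\cale$.
\item Let $\tau^n$ be E$_0$-semigroups on $\B(\K)$, let $V_n:\h\to\K$ be isometries, and let $W_n:\h\to\K$ be unitaries with $W_n-V_n\to0$ strongly. If $V_n^*\tau^n_t(V_nAV_n^*)V_n\to\alpha_t(A)$ weakly for each $t>0$ and each rank one projection $A$, then $W_n^*\cdot\tau^n\to\alpha$.
\item The map $(\alpha,t)\mapsto\alpha_t(A)$ is strongly continuous for each $A$. The maps $(W,\alpha)\mapsto W\cdot\alpha$, $(\alpha,\alpha')\mapsto\alpha\otimes\alpha'$ and $\pi:C_\beta\to\cale$ are continuous.
\item The space $\cale$ is Polish.
\end{enumerate}
\end{lemma}
\begin{proof}
If a net of normal states converges to a normal state on every rank one projection, then it converges in norm. Hence a family is $\sigma$-weakly continuous exactly when $(x,t)\mapsto\rho\circ\alpha^x_t$ is norm continuous for each normal $\rho$. This gives (1).

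In (2), $\|W_nAW_n^*-V_nAV_n^*\|\to0$ when $A$ has rank one. So the preduals of $(W_n^*\cdot\tau^n)_t$ converge strongly to that of $\alpha_t$, for each $t$. By dominated convergence the resolvents of these contraction semigroups converge strongly. The Trotter--Kato theorem \cite[III.4.8]{engel-nagel} then says that the semigroups converge locally uniformly in $t$.

The first claim in (3) holds for unitary $A$, since the weak and strong topologies agree on unitaries, and hence for all $A$. The others are checked on vector states and product states, which span dense subspaces of the preduals.

For (4), note that $d$ is a complete separable metric on the set of all $\sigma$-weakly continuous semigroups $\phi$ of normal unital completely positive maps. The functions
$$
\phi\mapsto\sup_{t\leq k}\big(\ip{\phi_t(A^*A)\xi}{\xi}-\|\phi_t(A)\xi\|^2\big)
$$
are non-negative and upper semicontinuous. Let $k\in\nn$, and let $A$ and $\xi$ range over countable dense sets of compact operators and of vectors. The common zero set of these functions is $\cale$, which is therefore a $G_\delta$ set.
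\end{proof}

\begin{lemma}\label{lem-paths}
Let $(e_k)$ be an orthonormal basis of $\h$. Let $r\mapsto f_{k,r}$, $r\geq1$, be continuous paths in a separable Hilbert space $\K$ such that $\ip{f_{k,r}}{f_{l,r}}\to\delta_{kl}$ as $r\to\infty$. Then there is a continuous path of unitaries $W_r:\h\to\K$ with $\|W_re_k-f_{k,r}\|\to0$ for each $k$. In particular, every isometry $\h\to\K$ is the strong limit of a continuous path of unitaries.
\end{lemma}
\begin{proof}
Choose $r_1<r_2<\cdots\to\infty$ so that $f_{1,r},\dots,f_{k,r}$ are linearly independent for $r\geq r_k$. The Gram--Schmidt process gives orthonormal vectors $g_{k,r}$, continuous in $r\geq r_k$, with $g_{k,r}-f_{k,r}\to0$. Suppose that $W_{r_k}e_j=g_{j,r_k}$ for $j\leq k$. A continuous path of orthonormal $k$-frames is carried by a continuous path of unitaries. So we may extend $W$ to $[r_k,r_{k+1}]$ with $W_re_j=g_{j,r}$ for $j\leq k$. After multiplying on the right by a path which starts at $1$ in the connected unitary group of $\{e_1,\dots,e_k\}^\perp$, we also have $W_{r_{k+1}}e_{k+1}=g_{k+1,r_{k+1}}$. We continue inductively.
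\end{proof}

\section{Almost multiplicative sections}

In this section $\beta$ is an arbitrary E$_0$-semigroup and $E=E^\beta$. A \emph{section} will mean a strongly continuous family $v_t\in E_t$, $t\geq0$, with $v_0=1$. Its \emph{defect} is
$$
\df(v)=\sup_{s,t\geq0}\|v_{s+t}-v_sv_t\| .
$$
Thus a unit is a section of isometries with defect zero.

It is easy to find a section which is nearly multiplicative for short times. We shall average its products over Poisson partitions. Limits of products over fine partitions were used by Liebscher and Skeide \cite{liebscher-skeide} to construct units from given ones. The induction which controls the norm of our average is in the spirit of Dobrushin's treatment of polymer models \cite{dobrushin}.

\begin{theorem}\label{thm-sections}
There are $\Lambda_0\geq1$ and sections of isometries $v^\Lambda$, $\Lambda\geq\Lambda_0$, such that $(\Lambda,t)\mapsto v^\Lambda_t$ is strongly continuous and $\df(v^\Lambda)\to0$ as $\Lambda\to\infty$.
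\end{theorem}
\begin{proof}
Fix a unit vector $\eta$ and put $u_t\xi=\beta_t(|\xi\rangle\langle\eta|)\eta$. This is a section of contractions. The function $\kappa(r)=\sup_{t\leq r}\|u_t\eta-\eta\|$ is increasing, is at most $1$, and tends to $0$ with $r$. Evaluating at $\eta$, we see that
$$
\|u_{a+b}-u_au_b\|\leq3\kappa(a+b).
$$

Let $s_1<\dots<s_N$ be the points in $(0,t)$ of a Poisson process of rate $\Lambda$, and define
$$
w_t=\ee\big[u_{s_1}u_{s_2-s_1}\cdots u_{t-s_N}\big]
=e^{-\Lambda t}\Big(u_t+\sum_{n\geq1}\Lambda^n\int_{0<s_1<\dots<s_n<t}u_{s_1}u_{s_2-s_1}\cdots u_{t-s_n}\,ds\Big),
$$
the integrals being strong. Then $w$ is a section of contractions, strongly continuous in $(\Lambda,t)$. Write $n(t)=\|w_t\|=\|w_t\eta\|$.

Now consider the process on $(0,s+t)$. Let $a$ be the distance from $s$ to the last point before it, or to $0$ if there is none. Let $b$ be the distance from $s$ to the first point after it, or to $s+t$ if there is none. These are distributed as $\min(X,s)$ and $\min(Y,t)$, where $X$ and $Y$ are independent exponential variables of rate $\Lambda$. Given $a$ and $b$, the points in $(0,s-a)$ and in $(s+b,s+t)$ form independent Poisson processes. Therefore
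$$
w_{s+t}=\ee[w_{s-a}u_{a+b}w_{t-b}],\qquad w_s=\ee[w_{s-a}u_a],\qquad w_t=\ee[u_bw_{t-b}],
$$
and so
\begin{equation}\label{eq-renewal}
w_{s+t}-w_sw_t=\ee\big[w_{s-a}(u_{a+b}-u_au_b)w_{t-b}\big].
\end{equation}

Let us call $s$ \emph{good} if $n(s-c)\leq2e^{\Lambda c/2}n(s)$ for all $0\leq c\leq s$. If $s$ and $t$ are good, then \eqref{eq-renewal} gives
\begin{equation}\label{eq-relative}
\|w_{s+t}-w_sw_t\|\leq\epsilon_\Lambda\, n(s)n(t),\qquad
\epsilon_\Lambda=12\,\ee\big[e^{\Lambda(X+Y)/2}\kappa(X+Y)\big].
\end{equation}
The law of $\Lambda(X+Y)$ does not depend on $\Lambda$, and $\ee[e^{\Lambda(X+Y)/2}]=4$. Hence $\epsilon_\Lambda\to0$ by dominated convergence. Put $\ell=1/\Lambda$, and choose $\Lambda_0$ so that $\epsilon_\Lambda\leq1/10$ and $\kappa(\ell)\leq1/20$ for $\Lambda\geq\Lambda_0$. We claim that every $s$ is then good.

For $t\leq\ell$, a telescoping sum gives $\|w_t\eta-\eta\|\leq\ee[N+1]\,\kappa(\ell)\leq1/10$. So $9/10\leq n(t)\leq1$, and $t$ is good. If $j\ell$ is good, it follows from \eqref{eq-relative} that
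$$
\tfrac45\,n(j\ell)\leq n(j\ell+t)\leq\tfrac{11}{10}\,n(j\ell),\qquad 0\leq t\leq\ell .
$$
Suppose that $0,\ell,\dots,k\ell$ are good. Let $s\in[k\ell,(k+1)\ell]$ and $0\leq c\leq s$, and choose $i\leq k$ with $s-c\in[i\ell,(i+1)\ell]$. Then $k-i\leq\Lambda c+1$, and
$$
n(s-c)\leq\tfrac{11}{10}\,n(i\ell)\leq\tfrac{11}{10}\big(\tfrac54\big)^{k-i+1}n(s)
\leq\tfrac{11}{10}\big(\tfrac54\big)^{2}\big(\tfrac54\big)^{\Lambda c}n(s)\leq2e^{\Lambda c/2}n(s).
$$
Thus $s$ is good, and the claim follows by induction on $k$.

In particular $n(t)>0$ for all $t$, and \eqref{eq-relative} holds for all $s$ and $t$. The isometries $v^\Lambda_t=w_t/n(t)$ therefore satisfy $\df(v^\Lambda)\leq2\epsilon_\Lambda$.
\end{proof}

The next lemma produces almost invariant vectors. We write $\lambda_t$ for translation by $t$ on $L^2(\rr)$.

\begin{lemma}\label{lem-vectors}
Let $\epsilon>0$, let $v$ be a section of isometries with $\df(v)\leq\epsilon$, and let $\eta$ be a unit vector.
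\begin{enumerate}
\item The unit vector $\xi_L(s)=L^{-1/2}1_{[0,L]}(s)v_s\eta$ in $L^2(\rr;\h)$ satisfies
$$
\|(v_t\otimes\lambda_t)\xi_L-\xi_L\|\leq\epsilon+\sqrt{2t/L},\qquad t\geq0 .
$$
\item For every $T>0$ there are $y\in\rr$ and a unit vector $\xi\in\h$ such that $\|e^{iyt}v_t\xi-\xi\|\leq9\epsilon$ for $0\leq t\leq T$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vector $(v_t\otimes\lambda_t)\xi_L$ is within $\epsilon$ of the function $L^{-1/2}1_{[t,L+t]}(s)v_s\eta$, which gives (1).

Take $L$ so large that the bound in (1) is at most $2\epsilon$ for $t\leq2T$. The Fourier transform turns $v_t\otimes\lambda_t$ into multiplication by $y\mapsto e^{iyt}v_t$. By the theorems of Plancherel and Fubini, there is $y$ with $\widehat{\xi_L}(y)\neq0$ such that, for $\xi=\widehat{\xi_L}(y)/\|\widehat{\xi_L}(y)\|$ and $D(t)=\|e^{iyt}v_t\xi-\xi\|$,
$$
\frac1{2T}\int_0^{2T}D(t)^2\,dt\leq4\epsilon^2 .
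$$
We have $D(t)\leq D(s)+D(s+t)+\epsilon$. Averaging over $s\in[0,T]$ gives $D(t)\leq9\epsilon$ for $t\leq T$.
\end{proof}

When there are no units, the sections $v^\Lambda$ must move far apart as $\Lambda$ grows. We use this to find two of them whose inner products imitate those of two units of the CCR flow.

\begin{lemma}\label{lem-null}
If $\beta$ is of type III, then $v^\Lambda_1\to0$ weakly in $E_1$ as $\Lambda\to\infty$.
\end{lemma}
\begin{proof}
Otherwise, along some ultrafilter, the weak limits $v_t=\lim v^\Lambda_t\in E_t$ satisfy $v_1\neq0$. A weak limit of bounded elementary tensors is the tensor product of the weak limits, so $v_{s+t}=v_sv_t$. Hence no $v_t$ vanishes, and after normalizing we have a semigroup of isometries $v_t\in E_t$, possibly not measurable.

The projections $v_tv_t^*$ decrease, so they depend on $t$ in a Borel way. The same is then true of $v_tv_t^*\beta_t(|\eta\rangle\langle\eta|)$, which is the projection onto $\cc v_t\eta$. Choose a Borel family of unit vectors $\zeta_t\in\cc v_t\eta$. Formula \eqref{eq-elements} turns it into a Borel family of isometries in $\cc v_t$. By Theorem~\ref{thm-arveson}(2), $\beta$ has a unit, a contradiction.
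\end{proof}

\begin{prop}\label{prop-pair}
If $\beta$ is of type III, there are sections of isometries $z^{r,0},z^{r,1}$, $r\geq1$, strongly continuous in $(r,t)$, such that as $r\to\infty$,
$$
\df(z^{r,i})\to0\qquad\text{and}\qquad\ip{z^{r,1}_t}{z^{r,0}_t}\to e^{-t}\quad\text{for all } t\geq0 .
$$
\end{prop}
\begin{proof}
The function $\varphi(a,b)=|\ip{v^b_1}{v^a_1}|$ is continuous, and $\varphi(a,a)=1$. By Lemma~\ref{lem-null}, $\varphi(a,b)\to0$ as $b\to\infty$, uniformly for $a$ in compact sets. So there is a continuous function $B(a)>a$ with $\varphi(a,B(a))<1/5$.

Identify the strip $\{a\geq\Lambda_0,\ a\leq b\leq B(a)\}$ with $[\Lambda_0,\infty)\times[0,1]$. On a locally finite triangulation of it, choose a piecewise linear function $\varphi'$ with $|\varphi'-\varphi|<\min(1/10,1/a)$ which does not take the value $1/e$ at any vertex. The level set $\{\varphi'=1/e\}$ is a closed subset of the strip and a one-dimensional manifold. It misses the two long sides, and its boundary consists of an odd number of points on the short side. Some component is therefore a half-line. This gives a continuous path $(a(r),b(r))$ with
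$$
b(r)\geq a(r)\to\infty,\qquad\varphi(a(r),b(r))\to1/e .
$$

Put $g_r(t)=\ip{v^{b(r)}_t}{v^{a(r)}_t}$. Then $|g_r|\leq1$, and $|g_r(s+t)-g_r(s)g_r(t)|\leq\delta_r$ for all $s,t$, where $\delta_r\to0$. For $t\leq1$ we have $|g_r(t)|\geq|g_r(1)|-\delta_r$. After discarding an initial part of the path, we may assume that $|g_r|\geq1/4$ on $[0,1]$ and that $\delta_r\leq1/32$. Write $g_r=e^{c_r}$ on $[0,1]$, with $c_r(t)$ continuous in $(r,t)$ and $c_r(0)=0$. The function $c_r(s+t)-c_r(s)-c_r(t)$ is continuous on the triangle $s+t\leq1$, vanishes at the origin, and has exponential within $16\delta_r$ of $1$. So its modulus is at most $\delta'=32\delta_r$.

We now use a form of Hyers's argument \cite{hyers}. Let $f(t)=c_r(t)-tc_r(1)$ and $M=\max_{[0,1]}|f|$. For $t\leq1/2$ we have $2|f(t)|\leq M+\delta'$. For $t\geq1/2$ we have $|f(t)|\leq|f(1-t)|+\delta'$, because $f(1)=0$. Hence $M\leq3\delta'$.

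Finally put $z^{r,0}=v^{a(r)}$ and $z^{r,1}_t=e^{-it\im c_r(1)}v^{b(r)}_t$. Since $\re c_r(1)\to-1$, the inner products converge to $e^{-t}$ for $t\leq1$. They do so for all $t$ because the defects tend to zero.
\end{proof}

\section{The CCR flow as a limit}

Our goal here is to approximate $\gamma$ by an arbitrary proper E$_0$-semigroup. We use two pairs $(y^0,y^1)$ of sections of $E^\gamma_t=\Gamma_t$. In both, $y^0_t$ is the vacuum of $\Gamma_t$, so that $y^0_{s+t}=y^0_sy^0_t$ and $y^0_t\Omega=\Omega$.

In the \emph{additive pair}, $y^1_t$ is the indicator of the one-point subsets of $(0,t)$. Thus
$$
y^1_{s+t}=y^1_sy^0_t+y^0_sy^1_t,\qquad\|y^1_t\|^2=t,\qquad\ip{y^1_t}{y^0_t}=0 .
$$
In the \emph{exponential pair}, $y^1_t(\omega)=e^{-t}2^{|\omega|/2}$. Thus
$$
y^1_{s+t}=y^1_sy^1_t,\qquad\|y^1_t\|=1,\qquad\ip{y^1_t}{y^0_t}=e^{-t} .
$$

For either pair, the \emph{words} $y^{i_1}_{t_1}\cdots y^{i_m}_{t_m}\Omega$ are total in $\Gamma$. For the additive pair they are the indicators of products of successive intervals. For the exponential pair it suffices to note that
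$$
2^{-1/2}\sum_{j=1}^ny^0_{(j-1)t/n}\big(e^{t/n}y^1_{t/n}-y^0_{t/n}\big)y^0_{t-jt/n}
$$
converges to the indicator of the one-point subsets of $(0,t)$.

\begin{mydef}
Let $\tau$ be an E$_0$-semigroup, and let $r$ range over $[1,\infty)$ or over $\nn$. An \emph{asymptotic pair} for $\tau$ is a family $z^{r,0}_t,z^{r,1}_t\in E^\tau_t$ with the following properties, relative to one of the two pairs above. For all $s,t>0$, the formulas for $y^0_{s+t}$ and $y^1_{s+t}$ hold for $z^{r,0},z^{r,1}$ up to an error which tends to zero in norm as $r\to\infty$, and $\ip{z^{r,i}_t}{z^{r,j}_t}\to\ip{y^i_t}{y^j_t}$ for all $i,j$.
\end{mydef}

In the presence of a unit we shall construct an approximate version of the additive units studied in \cite{blm}. Exact ones need not exist.

\begin{prop}\label{prop-asymptotic}
Every proper E$_0$-semigroup $\beta$ has an asymptotic pair, indexed by $[1,\infty)$, with these further properties: $z^{r,1}_t$ is continuous in $r$ for each $t$; the $z^{r,0}$ are sections of isometries, strongly continuous in $(r,t)$; and $\df(z^{r,0})\to0$.
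\end{prop}
\begin{proof}
For type III this follows from Proposition~\ref{prop-pair}. So suppose that $\beta$ has a unit $u$, and put $z^{r,0}=u$.

Let $L$ be the inductive limit of the Hilbert spaces $E_t$ under the isometries $x\mapsto xu_s$, and write $[x]\in L$ for the image of $x$. The formula $T_t[x]=[u_tx]$ defines a semigroup of isometries. It is strongly continuous, since its matrix coefficients are locally of the form $t\mapsto\ip{u_txu_{c-t}\eta}{y\eta}$. Also $T_t^*[y]=[u_t^*y]$ for $y\in E_a$, $a\geq t$.

For $0<\delta\leq1$ let $L_\delta$ be the closed span of the vectors $[u_sx]$, where $s\geq0$, $x\in E_\delta$ and $x\perp u_\delta$. These subspaces are non-zero because $\beta$ is proper. They increase with $\delta$, are orthogonal to $[1]$, and are invariant under $T$. On a generator,
$$
T_t^*[u_sx]=\begin{cases}
[u_{s-t}x], & t\leq s,\\
[(u_{t-s}^*x)u_{t-s}], & s<t<s+\delta,\\
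0, & t\geq s+\delta,
\end{cases}
$$
and in the middle case $(u_{t-s}^*x)u_{t-s}\in E_\delta$ is orthogonal to $u_\delta$. Hence $L_\delta$ reduces $T$, and $T_t^*\to0$ strongly on it. By Theorem~\ref{thm-cooper} we may write $L_1=L^2(\rr_+;M)$, with $T$ the shift. Then $L_\delta=L^2(\rr_+;M_\delta)$ for an increasing family of non-zero subspaces $M_\delta\subseteq M$.

We claim that $(1-T_tT_t^*)L_\delta\subseteq[E_{t+\delta}]$. Indeed, a generator $[u_sx]$ is sent to $0$ if $s\geq t$. If $s<t$, it is sent to $[y-u_tu_t^*y]$, where $y=u_sxu_{t-s}\in E_{t+\delta}$. It follows that
$$
1_{[0,t]}\otimes m\in[E_{t+\delta}],\qquad m\in M_\delta .
$$

Choose unit vectors $m_n\in M_{1/(n+1)}$ with $\re\ip{m_n}{m_{n+1}}\geq0$. Interpolating linearly and normalizing, we get a continuous path of unit vectors $m_r\in M_{1/r}$. Define $z^{r,1}_t\in E_t$ to be $0$ for $t\leq1/r$, and otherwise by
$$
[z^{r,1}_t]=1_{[0,\,t-1/r]}\otimes m_r .
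$$
This is continuous in $r$, it is orthogonal to $u_t$, and its squared norm tends to $t$. For $s,t>1/r$,
$$
[z^{r,1}_{s+t}-z^{r,1}_su_t-u_sz^{r,1}_t]=1_{[s-1/r,\,s]}\otimes m_r ,
$$
which has norm $r^{-1/2}$. So we have an asymptotic pair relative to the additive pair.
\end{proof}

\begin{lemma}\label{lem-transfer}
Let $\tau$ be an E$_0$-semigroup on $\B(\K)$ with an asymptotic pair. Let $\xi_r$ be unit vectors such that $\|z^{r,0}_t\xi_r-\xi_r\|\to0$ for each $t$. Then there are unitaries $W_r:\Gamma\to\K$ with $W_r^*\cdot\tau\to\gamma$. If $\xi_r$ and all $z^{r,i}_t$ are continuous in $r\in[1,\infty)$, then $W_r$ can be chosen continuous.
\end{lemma}
\begin{proof}
For a word $w=y^{i_1}_{t_1}\cdots y^{i_m}_{t_m}\Omega$, regarded as a formal expression, put $w_r=z^{r,i_1}_{t_1}\cdots z^{r,i_m}_{t_m}\xi_r$, and extend this linearly. By appending letters $y^0$ and subdividing letters, any two words can be rewritten as linear combinations of words with one common sequence of lengths $(t_1,\dots,t_m)$. The same rewriting is valid for the vectors $w_r$, up to an error tending to zero. For words with the same lengths, the inner product is the product of the inner products of the letters. Consequently
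\begin{equation}\label{eq-gram}
\ip{w_r}{w'_r}\to\ip{w}{w'}
\end{equation}
for all linear combinations of words.

Choose an orthonormal basis $(e_k)$ of $\Gamma$ made of such combinations. By \eqref{eq-gram} there are unitaries $W_r$ with $\|W_re_k-(e_k)_r\|\to0$ for each $k$. In the continuous case, Lemma~\ref{lem-paths} provides a continuous path of them. Approximating a word $w$ by combinations of the $e_k$ and using \eqref{eq-gram} again, we get $\|W_rw-w_r\|\to0$.

Fix $t>0$. The words $xw$, where $x$ is a product of letters of total length $t$, are total. For two such words and $A\in\B(\Gamma)$,
\begin{align*}
\ip{(W_r^*\cdot\tau)_t(A)xw}{x'w'}
&=\ip{\tau_t(W_rAW_r^*)x_rw_r}{x'_rw'_r}+o(1)\\
&=\ip{x_r}{x'_r}\ip{AW_r^*w_r}{W_r^*w'_r}+o(1).
\end{align*}
This tends to $\ip{x}{x'}\ip{Aw}{w'}=\ip{\gamma_t(A)xw}{x'w'}$, and Lemma~\ref{lem-topology}(2) applies.
\end{proof}

Let $\tilde\beta_t=\beta_t\otimes\Ad\lambda_t$, acting on $\B(L^2(\rr;\h))$. The map $x\mapsto x\otimes\lambda_t$ is an isomorphism of product systems, so $\tilde\beta$ is cocycle conjugate to $\beta$.

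\begin{theorem}\label{thm-ccr}
Let $\beta$ be a proper E$_0$-semigroup.
\begin{enumerate}
\item There is a sequence of unitaries $W_n:\Gamma\to\h$ with $W_n^*\cdot\beta\to\gamma$.
\item There is a continuous path of unitaries $W_r:\Gamma\to L^2(\rr;\h)$ with $W_r^*\cdot\tilde\beta\to\gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take the asymptotic pair of Proposition~\ref{prop-asymptotic}. For (1), apply Lemma~\ref{lem-vectors}(2) to $z^{n,0}$, with $T=n$ and $\epsilon=\df(z^{n,0})+1/n$, to get $y_n$ and $\xi_n$. Then $e^{iy_nt}z^{n,0}_t$, $e^{iy_nt}z^{n,1}_t$ is again an asymptotic pair, and Lemma~\ref{lem-transfer} applies to it. For (2), use the pair $z^{r,i}_t\otimes\lambda_t$ and the vectors $\xi_r(s)=r^{-1/2}1_{[0,r]}(s)z^{r,0}_s\eta$ of Lemma~\ref{lem-vectors}(1), which are continuous in $r$.
\end{proof}

\section{Approximate conjugacy of E$_0$-semigroups}

We next approximate an arbitrary $\alpha\in\cale$ by conjugates of $\gamma$, in a way that depends continuously on $\alpha$. We run $\alpha_{1/r}$ at the ticks of an exponential clock of rate $r$, and record each output of its Stinespring isometry in the distance between two nearby particles. The resulting vectors are a variant of the continuous matrix product states of \cite{verstraete-cirac}.

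Identify $\h$ with $L^2(0,1)$, and fix an orthonormal basis $(e_k)$ with matrix units $e_{kl}$. Let $\alpha\in\cale$ and $r\geq2$. Define an isometry $S:\h\to\h\otimes\h$ by
$$
S\xi=\sum_k\alpha_{1/r}(e_{1k})\xi\otimes e_k ,
$$
so that $S^*(1\otimes A)S=\alpha_{1/r}(A)$. Put $S_0=1$ and $S_{m+1}=(1^{\otimes m}\otimes S)S_m$. These are isometries $S_m:\h\to\h^{\otimes m}\otimes\h$, and
\begin{equation}\label{eq-stinespring}
S_{m+l}=(1^{\otimes m}\otimes S_l)S_m,\qquad S_m^*(1^{\otimes m}\otimes A)S_m=\alpha_{m/r}(A).
\end{equation}

Let $\delta=r^{-3}$ and $q=r^{-2}$. Let $\theta:\h\to L^2(0,\delta)\subseteq L^2(\rr_+)$ be the unitary dilation, and let $g(a)=r^{1/2}e^{-ra/2}$. Define an isometry $\iota:\h\to L^2(\rr_+)^{\otimes2}$ by $\iota\zeta=g\otimes\theta\zeta$. Using the gaps $s_1,s_2-s_1,\dots,s_n-s_{n-1}$ as coordinates, we identify $L^2(\Delta_n)$ with $L^2(\rr_+)^{\otimes n}$. Now set
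\begin{equation}\label{eq-V}
V=V(\alpha,r)=\sum_{m\geq0}q^{1/2}(1-q)^{m/2}\,\iota^{\otimes(m+1)}S_m:\h\to\Gamma .
\end{equation}
The $m$-th term takes values in $L^2(\Delta_{2m+2})$, so $V$ is an isometry.

The vectors in the range of $V$ are supported on sets made up of pairs of points, with gaps $(a_1,b_1,a_2,b_2,\dots)$ and all $b_i<\delta$. For a unit vector $\xi$, under the probability density $|V\xi|^2$ and given the number of pairs, the $a_i$ are independent exponential variables of rate $r$.

Both $V$ and $V^*$ are strongly continuous in $(\alpha,r)$. Indeed, $S^*(\zeta\otimes e_k)=\alpha_{1/r}(e_{k1})\zeta$, so $S^*$ is strongly continuous, and hence so is the isometry $S$. The same holds for $\iota$ and $\iota^*$, and the series \eqref{eq-V} converges in norm, locally uniformly in $r$.

\begin{lemma}\label{lem-encoding}
For $t>0$ and $m\geq0$ put
$$
p_m=e^{-rt}\frac{(rt)^m}{m!}(1-q)^m\Big(1-\frac{m\delta}{t}\Big)_+^m,\qquad\epsilon=1-\sum_mp_m .
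$$
Then $0\leq\epsilon\leq(2t+1)/r$, and the following hold.
\begin{enumerate}
\item For a unit vector $\xi$, the part of $V\xi$ with exactly $2m$ points in $(0,t)$ has squared norm at least $p_m$.
\item For $0\leq A\leq1$, we have $\|V^*\gamma_t(VAV^*)V-\sum_mp_m\alpha_{m/r}(A)\|\leq\epsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $N$ is a Poisson variable of mean $rt$, then $\epsilon\leq\ee[qN+\delta N^2/t]\leq(2t+1)/r$.

Let $Q_m$ be the projection onto the functions supported on sets with exactly $2m$ points in $(0,t)$ and at least one point after $t$. For such a set, let $s=\sum_{i\leq m}(a_i+b_i)$ be the position of the $2m$-th point, and let $a'$ be the distance from $t$ to the next point. Then $g(a_{m+1})=e^{-r(t-s)/2}g(a')$. By \eqref{eq-stinespring} it follows that, in $\Gamma=\Gamma_t\otimes\Gamma$,
$$
Q_mV=(T_m\otimes V)S_m .
$$
Here $T_m:\h^{\otimes m}\to\Gamma_t$ is given, with $|b|=b_1+\dots+b_m$, by
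$$
(T_m\zeta)(a_1,b_1,\dots,a_m,b_m)=\big(r(1-q)\big)^{m/2}e^{-r(t-|b|)/2}(\theta^{\otimes m}\zeta)(b_1,\dots,b_m)
$$
on the region $\sum a_i<t-|b|$. Integration over the $a_i$ contributes the factor $(t-|b|)_+^m/m!$, and $0\leq|b|\leq m\delta$. Hence $T_m^*T_m\geq p_m$, which proves (1).

The positive operator $\gamma_t(VAV^*)=1\otimes VAV^*$ commutes with each $Q_m$, since the range of $V$ is orthogonal to $\Omega$. Therefore
$$
V^*\gamma_t(VAV^*)V\geq\sum_mS_m^*(T_m^*T_m\otimes A)S_m\geq\sum_mp_m\alpha_{m/r}(A).
$$
The same inequality for $1-A$, together with $V^*\gamma_t(VV^*)V\leq1$, gives the upper bound $\epsilon+\sum_mp_m\alpha_{m/r}(A)$. This proves (2).
\end{proof}

\begin{prop}\label{prop-universal}
There are unitaries $W(\alpha,r):\h\to\Gamma$, strongly continuous in $(\alpha,r)\in\cale\times[2,\infty)$, such that whenever $\alpha^n\to\alpha$ and $r_n\to\infty$,
$$
W(\alpha^n,r_n)-V(\alpha^n,r_n)\to0\ \text{ strongly},\qquad W(\alpha^n,r_n)^*\cdot\gamma\to\alpha .
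$$
\end{prop}
\begin{proof}
Fix an isometry $J$ of $\h$ into $L^2(\Delta_1)$, and a continuous path of unitaries $J_r:\h\to\Gamma$ converging strongly to $J$. Since $V^*J=0$, the operator $R=1-(V-J)(V-J)^*$ is a self-adjoint unitary with $RJ=V$. It is strongly continuous in $(\alpha,r)$. Put $W(\alpha,r)=RJ_r$. Then
$$
\|W(\alpha,r)\xi-V(\alpha,r)\xi\|=\|J_r\xi-J\xi\|\to0 .
$$
The weights $p_m$ are dominated by Poisson weights of mean $rt$, and their sum tends to $1$. They therefore concentrate where $m/r$ is close to $t$. So the last assertion follows from Lemma~\ref{lem-encoding}(2) and Lemma~\ref{lem-topology}.
\end{proof}

We can now prove the conjugacy lemma, with parameters.

\begin{theorem}\label{thm-dense}
Let $\beta$ be a proper E$_0$-semigroup on $\bh$. Then $\{Z\cdot\beta:Z\in\uh\}$ is dense in $\cale$. More generally, let $\{\alpha^x:x\in\fkX\}$ be any $\sigma$-weakly continuous family of E$_0$-semigroups over a compact Hausdorff space, and let $\epsilon>0$. Then there is a continuous map $x\mapsto Z^x\in\uh$ such that $d(Z^x\cdot\beta,\alpha^x)<\epsilon$ for all $x\in\fkX$.
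\end{theorem}
\begin{proof}
The family has compact image in $\cale$. By Proposition~\ref{prop-universal} there is $r$ such that $W^x=W(\alpha^x,r)$ satisfies $d(W^{x*}\cdot\gamma,\alpha^x)<\epsilon/2$ for all $x$. Let $W_n$ be as in Theorem~\ref{thm-ccr}(1). By compactness and the joint continuity of conjugation, $W^{x*}\cdot(W_n^*\cdot\beta)\to W^{x*}\cdot\gamma$ uniformly in $x$. Take $Z^x=W^{x*}W_n^*$ with $n$ large.
\end{proof}

The hypothesis on $\beta$ is necessary. A strong limit of rank one projections has rank at most one, so the automorphism groups form a closed subset of $\cale$.

If we allow cocycle perturbations in place of conjugates, the approximation can be made along a path, for all $\alpha$ at once.

\begin{theorem}\label{thm-homotopy}
Let $\beta$ be a proper E$_0$-semigroup on $\bh$. There is a continuous map $U:\cale\times(0,1]\to C_\beta$ such that the map $\Theta:\cale\times[0,1]\to\cale$ given by
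$$
\Theta(\alpha,0)=\alpha,\qquad\Theta(\alpha,s)=\pi(U(\alpha,s))\quad(s>0)
$$
is continuous.
\end{theorem}
\begin{proof}
Let $W_r$ be as in Theorem~\ref{thm-ccr}(2), and put $\gamma^r=W_r^*\cdot\tilde\beta$. For $y=(\alpha,s)$ in $Y=\cale\times(0,1]$ write $W^y=W(\alpha,2/s)$. By the joint continuity of conjugation, each point of $Y$ has a neighborhood on which
\begin{equation}\label{eq-diagonal}
d(W^{y*}\cdot\gamma^r,\,W^{y*}\cdot\gamma)<s
\end{equation}
for all $r$ above some constant. Averaging these constants with a partition of unity gives a continuous function $f:Y\to[1,\infty)$ such that \eqref{eq-diagonal} holds at $y$ for $r=f(y)$. Put $\Theta(y)=W^{y*}\cdot\gamma^{f(y)}$. By \eqref{eq-diagonal} and Proposition~\ref{prop-universal}, $\Theta$ extends continuously to $s=0$ as required.

It remains to lift $\Theta$. Since $\tilde\beta$ is cocycle conjugate to $\beta$, there are $C\in C_\beta$ and a unitary $W'$ with $\tilde\beta=W'\cdot\pi(C)$. Then $\Theta(y)=Z^y\cdot\pi(C)$, where $Z^y=W^{y*}W_{f(y)}^*W'\in\uh$ is continuous in $y$. Define
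$$
U(y)_t=Z^yC_t\,\beta_t(Z^{y*}).
$$
This is a $\beta$-cocycle with $\pi(U(y))=\Theta(y)$. It is continuous in $y$, because $(Z,t)\mapsto\beta_t(Z)$ is strongly continuous on $\uh\times\rr_+$.
\end{proof}

\begin{cor}\label{cor-contractible}
If $\beta$ is proper, then $\cale_\beta$ is contractible in the $\sigma$-weak topology. In particular, any two $\sigma$-weakly continuous families in $\cale_\beta$ over the same space are homotopic through such families.
\end{cor}
\begin{proof}
The restriction of $\Theta$ to $\cale_\beta\times[0,1]$ takes values in $\cale_\beta$. It joins the identity to a map which factors through $C_\beta$, and $C_\beta$ is contractible by \cite[Proposition 3.4]{hm}.
\end{proof}

Thus the principal bundles of \cite{hm}, and the vector bundles to which they reduce in type I, all disappear under $\sigma$-weak homotopy.

\section{$\sigma$-weakly continuous families of E$_0$-semigroups}

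To separate the two topologies on $\cale_\beta$ we need a quantity which is controlled by cocycles but not by $\sigma$-weak convergence. We use a version of Tsirelson's infinitesimal sequences of elementary sets \cite{tsirelson}, expressed in terms of flips.

Let $F$ be the flip on $\h\otimes\h$, and put $F^\alpha_t=(\alpha_t\otimes\alpha_t)(F)$. This is a self-adjoint unitary, strongly continuous in $(\alpha,t)$. For a set $\bt=\{t_1<\dots<t_{2n}\}\subset(0,1]$ put
$$
F^\alpha_\bt=F^\alpha_{t_1}\cdots F^\alpha_{t_{2n}} .
$$
Write $\h\otimes\h=(E_1\otimes E_1)\otimes(\h\otimes\h)$, and factor each copy of $E_1$ along the partition $\bt$. Then $F^\alpha_\bt$ exchanges the two copies of the factors over $(t_1,t_2),\dots,(t_{2n-1},t_{2n})$, and is the identity on the rest. In particular, the isomorphism of product systems $x\mapsto U_tx$ defined by a cocycle $U\in C_\beta$ gives
\begin{equation}\label{eq-flip}
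F^{\pi(U)}_\bt=(U_1\otimes U_1)F^\beta_\bt(U_1\otimes U_1)^* .
\end{equation}

Fix any E$_0$-semigroup $\beta$. Consider the sets $\bt^n=\{k/n-r_n,\ k/n:1\leq k\leq n\}$, where $0<r_n<1/n$. For fixed $n$, $F^\beta_{\bt^n}\to1$ strongly as $r_n\to0$. So we can choose the $r_n$ in such a way that
\begin{equation}\label{eq-infinitesimal}
F^\beta_{\bt^n}\to1\quad\text{strongly as } n\to\infty .
\end{equation}
Fix a unit vector $\eta$, and define continuous functions on $\cale$ by
$$
\Phi_n(\alpha)=\re\ip{F^\alpha_{\bt^n}(\eta\otimes\eta)}{\eta\otimes\eta}.
$$

\begin{lemma}\label{lem-flips}
For every $\alpha\in\cale$ there is a continuous path $\alpha^r$, $r\geq1$, in $\cale$ such that $\alpha^r\to\alpha$ as $r\to\infty$, and $\Phi_n(\alpha^n)\to0$ along the integers.
\end{lemma}
\begin{proof}
Let $\epsilon_n=\frac12n^{-1/2}$. By Theorem~\ref{thm-arveson}(3) there is an E$_0$-semigroup $\sigma^n$ with an absorbing state $\omega_n$ whose eigenvalues are $1-\epsilon_n$ and $\epsilon_n$. We may assume that all $\sigma^n$ act on one algebra $\B(\K)$, and that one unit vector $\zeta$ is an eigenvector for $1-\epsilon_n$ for every $n$. Let $p=|\zeta\rangle\langle\zeta|$. Since $\omega_n$ is invariant,
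\begin{equation}\label{eq-almost}
\ip{\sigma^n_t(1-p)\zeta}{\zeta}\leq\frac{\omega_n(\sigma^n_t(1-p))}{1-\epsilon_n}=\frac{\epsilon_n}{1-\epsilon_n},\qquad t\geq0 .
\end{equation}

Fix $n$ for the moment. Put $\bar\sigma=\sigma^n\otimes\sigma^n$ and $\bar\omega=\omega_n\otimes\omega_n$. Then $\rho\circ\bar\sigma_t\to\rho(1)\bar\omega$ in norm for every normal functional $\rho$. For $\bt=\bt^n$ and $M>0$,
$$
F^{\sigma^n}_{Mt_1}\cdots F^{\sigma^n}_{Mt_{2n}}
=\bar\sigma_{Mt_1}\Big(F\,\bar\sigma_{M(t_2-t_1)}\big(F\cdots\bar\sigma_{M(t_{2n}-t_{2n-1})}(F)\big)\Big).
$$
Apply the convergence first to the vector state of $\zeta\otimes\zeta$, and then repeatedly to $\rho=\bar\omega(F\,\cdot\,)$. We find that the expectation of this operator in $\zeta\otimes\zeta$ tends, as $M\to\infty$, to
$$
\bar\omega(F)^{2n}=\big(1-2\epsilon_n(1-\epsilon_n)\big)^{2n}.
$$
The right side tends to $0$ as $n\to\infty$. So there are $M_n>0$ such that the rescaled semigroups $\tau^n_t=\sigma^n_{M_nt}$ satisfy
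\begin{equation}\label{eq-decay}
\ip{F^{\tau^n}_{\bt^n}(\zeta\otimes\zeta)}{\zeta\otimes\zeta}\to0 .
\end{equation}

For $|r-n|\leq1/2$ put $\tau^r_t=\tau^n_{(1-2|r-n|)t}$. This is a continuous path, which passes through the identity semigroup at the half-integers. Let $J\xi=\xi\otimes\zeta$, and let $J_r:\h\to\h\otimes\K$ be a continuous path of unitaries converging strongly to $J$. Put $\alpha^r=J_r^*\cdot(\alpha\otimes\tau^r)$. We have
$$
J^*(\alpha\otimes\tau^r)_t(JAJ^*)J=\ip{\tau^r_t(p)\zeta}{\zeta}\,\alpha_t(A),
$$
so $\alpha^r\to\alpha$ by \eqref{eq-almost} and Lemma~\ref{lem-topology}(2). Finally, $F^{\alpha\otimes\tau}_\bt=F^\alpha_\bt\otimes F^\tau_\bt$ and $J_n\eta\to\eta\otimes\zeta$. Hence \eqref{eq-decay} gives $\Phi_n(\alpha^n)\to0$.
\end{proof}

\begin{theorem}\label{thm-question}
Let $\beta$ be an E$_0$-semigroup. Every $\sigma$-weakly continuous family in $\cale_\beta$ is continuous if and only if $\beta$ consists of automorphisms. If $\beta$ is proper, there is a $\sigma$-weakly continuous family $\{\beta^x:x\in[0,1]\}$ in $\cale_\beta$, with $\beta^0=\beta$, which is not continuous at $0$, and hence is not trivializable.
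\end{theorem}
\begin{proof}
The case of automorphisms is \cite[Remark 2.6]{hm}. Let $\beta$ be proper. Take the path $\alpha^r\to\beta$ of Lemma~\ref{lem-flips} and the map $\Theta$ of Theorem~\ref{thm-homotopy}. Choose a continuous function $s:[1,\infty)\to(0,1]$ tending to $0$, so small at the integers that $\Phi_n(\Theta(\alpha^n,s(n)))\to0$. Put
$$
\beta^0=\beta,\qquad\beta^x=\Theta(\alpha^{1/x},s(1/x))\quad(0<x\leq1).
$$
This is a $\sigma$-weakly continuous family in $\cale_\beta$, and $\Phi_n(\beta^{1/n})\to0$.

Suppose that $\beta^{1/n}\to\beta$ in the quotient topology. The quotient map of a group action is open, and $C_\beta$ is metrizable. So there are cocycles $U^n\to1$ with $\pi(U^n)=\beta^{1/n}$. Then \eqref{eq-flip} and \eqref{eq-infinitesimal} give $\Phi_n(\beta^{1/n})\to1$, a contradiction.
\end{proof}

\section{Generic E$_0$-semigroups}

A \emph{morphism} from $E^\alpha$ to $E^\beta$ will mean a family of bounded operators $j_t:E^\alpha_t\to E^\beta_t$, $t>0$, with $j_{s+t}=j_s\otimes j_t$. We do not require measurability. It is an \emph{embedding} if each $j_t$ is an isometry. The morphisms from $E^\alpha$ to itself are the bounded \emph{local cocycles} of $\alpha$. They include the gauge cocycles and the projections onto subsystems.

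\begin{prop}\label{prop-meager}
For every E$_0$-semigroup $\beta$, the set of $\alpha\in\cale$ such that $E^\alpha$ embeds in $E^\beta$ is meager. In particular, every cocycle-equivalence class is meager.
\end{prop}
\begin{proof}
Define $\bt^n$ and $\Phi_n$ from $\beta$ as in the previous section. If $j$ is an embedding, then $j_1\otimes j_1$ intertwines the flips. So \eqref{eq-infinitesimal} implies that $\Phi_n(\alpha)\to1$. Thus $\alpha$ lies in one of the closed sets $\bigcap_{n\geq N}\{\Phi_n\geq1/2\}$. These have empty interior by Lemma~\ref{lem-flips}.
\end{proof}

For each $n$, the symmetric group on $n$ letters acts on $E^\alpha_1=(E^\alpha_{1/n})^{\otimes n}$ by permuting the factors. Hence it acts on $\h=E_1^\alpha\otimes\h$, by the unitaries
$$
X^\alpha_\varsigma\,x_1\cdots x_n\xi=x_{\varsigma^{-1}(1)}\cdots x_{\varsigma^{-1}(n)}\xi,\qquad x_i\in E^\alpha_{1/n}.
$$
These are strongly continuous in $\alpha$. Indeed, if $\alpha^k\to\alpha$, then by \eqref{eq-elements} each element of $E^\alpha_{1/n}$ is the strong limit of a bounded sequence of elements of $E^{\alpha^k}_{1/n}$.

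Let $\calp^\alpha$ be the algebra of operators in $\alpha_1(\bh)'=\B(E_1^\alpha)$ which commute with all $X^\alpha_\varsigma$, for all $n$. If $c$ is a local cocycle, then $c_1=c_{1/n}^{\otimes n}$ belongs to $\calp^\alpha$. We shall show that generically $\calp^\alpha=\cc1$.

We begin with the CCR flow. Let $L^2_0$ be the orthogonal complement of the constants in $L^2(0,1)$. Let $\Pi$ be the projection of $\Gamma_1$ onto the Fock space over $L^2_0$, and let $N$ be the number operator of $\Gamma_1$. We let both act on $\Gamma=\Gamma_1\otimes\Gamma$.

\begin{lemma}\label{lem-commutant}
If $A\in\calp^\gamma$ and $\|A\|\leq1$, then $\Pi A\Pi=f(N)\Pi$ for some function $f$ with $|f|\leq1$.
\end{lemma}
\begin{proof}
The unitaries $X^\gamma_\varsigma$ are the second quantizations of the operators on $L^2(0,1)$ which permute equal subintervals. Let $I_1,\dots,I_n$ be the subintervals of length $1/n$. For a doubly stochastic matrix $(d_{ij})$, let $D$ be the operator with kernel $nd_{ij}$ on $I_i\times I_j$.

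As in \cite{brown}, $D$ is a weak limit of such permutations. To see this we may take the $d_{ij}$ rational. Cut each $I_j$ into $k$ equal intervals, and cut each of these into $l$ equal pieces, where all $ld_{ij}/k$ are integers. Send $ld_{ij}/k$ pieces from each interval in $I_j$ to each interval in $I_i$. This permutation has the same matrix coefficients as $D$ on step functions of mesh $1/nk$, and we let $k\to\infty$.

Second quantization is weakly continuous on contractions, so $A$ commutes with the second quantization of $D$. Now $D=1\oplus B$ on $\cc\oplus L^2_0$, and as $(d_{ij})$ varies, $B$ ranges over a neighborhood of zero among the real operators on $L_0^2$ with step kernels of mesh $1/n$. Hence the blocks $A_{kl}$ of $\Pi A\Pi$ between the symmetric powers of $L^2_0$ satisfy
$$
A_{kl}B^{\otimes l}=B^{\otimes k}A_{kl}
$$
for these $B$. This identity is polynomial in $B$. It therefore holds for all complex step kernels, and by strong approximation for all $B\in\B(L^2_0)$. Taking $B$ scalar shows that $A_{kl}=0$ for $k\neq l$. Each $A_{kk}$ is scalar, because the unitary group of $L^2_0$ acts irreducibly on each symmetric power.
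\end{proof}

\begin{theorem}\label{thm-generic}
The following hold for all $\alpha$ in a dense $G_\delta$ subset of $\cale$.
\begin{enumerate}
\item $\calp^\alpha=\cc1$, and every local cocycle of $\alpha$ is scalar. In particular $G_\alpha\cong\rr$, and the only non-zero subsystem of $E^\alpha$ is $E^\alpha$ itself.
\item $\alpha$ is of type III.
\end{enumerate}
Moreover, for each E$_0$-semigroup $\beta$, the set of $\alpha$ which admit a non-zero morphism from $E^\alpha$ to $E^\beta$, or from $E^\beta$ to $E^\alpha$, is meager.
\end{theorem}
\begin{proof}
For unit vectors $\xi,\xi'$ and $\epsilon>0$, let $\mathcal{Z}$ be the set of $\alpha$ for which some contraction $A\in\calp^\alpha$ satisfies $|\ip{A\xi}{\xi}-\ip{A\xi'}{\xi'}|\geq\epsilon$. If $\alpha^k\to\alpha$, then every weak limit point of contractions $A_k\in\calp^{\alpha^k}$ lies in $\calp^\alpha$, since $\alpha_1(B)$ and $X^\alpha_\varsigma$ are $*$-strongly continuous in $\alpha$. So $\mathcal{Z}$ is closed. We show that it has empty interior.

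Let $\alpha\in\cale$, and put $\Psi=V(\alpha,r)\xi$. Let $b$ be the annihilation operator of the function $1_{(0,1)}$, so that
$$
(b\Psi)(\omega)=\int_0^1\Psi(\omega\cup\{s\})\,ds,\qquad1-\Pi\leq b^*b .
$$
In a set on which $\Psi$ is non-zero, every point has a partner within distance $\delta=r^{-3}$. So the integrand vanishes unless $s$ is within $\delta$ of $\omega\cap(0,2)$. By the Cauchy--Schwarz inequality,
$$
\|b\Psi\|^2\leq2\delta\int|\omega\cap(0,2)|\int_0^1|\Psi(\omega\cup\{s\})|^2\,ds\,d\omega
\leq2\delta\int|\omega\cap(0,2)|^2\,|\Psi(\omega)|^2\,d\omega .
$$
Under $|\Psi|^2$, the number of pairs which begin in $(0,2)$ is stochastically dominated by a Poisson variable of mean $2r$. Therefore
$$
\|(1-\Pi)\Psi\|^2\leq8\delta(2r+4r^2)\leq40/r .
$$
Let $A\in\calp^\gamma$ be a contraction, and let $f$ be as in Lemma~\ref{lem-commutant}. Using Lemma~\ref{lem-encoding}(1) with $t=1$, we obtain
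$$
\ip{A\Psi}{\Psi}=\ip{f(N)\Psi}{\Psi}+O(r^{-1/2})=\sum_mp_mf(2m)+O(r^{-1/2}),
$$
with absolute constants. The sum does not depend on $\xi$, so the same formula holds for $V(\alpha,r)\xi'$.

Now put $W=W(\alpha,r)$ and $\alpha^r=W^*\cdot\gamma$, so that $\calp^{\alpha^r}=W^*\calp^\gamma W$. By Proposition~\ref{prop-universal} and the last formula, $\alpha^r\to\alpha$ and $\alpha^r\notin\mathcal{Z}$ for large $r$. Thus $\mathcal{Z}$ is nowhere dense.

Let $\xi,\xi'$ run over a countable dense set of unit vectors, and let $\epsilon=1/k$ with $k\in\nn$. We conclude that $\calp^\alpha=\cc1$ on a dense $G_\delta$ set. For such $\alpha$, let $c$ be a local cocycle. Then $c_1$ is scalar. If $c_1=0$, then all $c_t$ vanish, because $\|c_{s+t}\|=\|c_s\|\,\|c_t\|$. Otherwise $c_1=c_t\otimes c_{1-t}$ forces $c_t$ to be scalar for $t<1$, and hence for all $t$. This proves (1).

Suppose that $\alpha$ satisfies (1) and that $j$ is a non-zero morphism from $E^\alpha$ to $E^\beta$. The local cocycle $j_t^*j_t$ is scalar and nowhere zero, so $j_t/\|j_t\|$ is an embedding. The adjoint of a morphism is a morphism in the other direction. Hence the last assertion follows from Proposition~\ref{prop-meager}. Finally, a unit of $\alpha$ is a non-zero morphism from the product system of the identity semigroup to $E^\alpha$. So (2) is the case $\beta=\id$ of the last assertion.
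\end{proof}

Since a countable intersection of comeager subsets of $\cale$ is non-empty, transfinite induction gives the following.

\begin{cor}
There are uncountably many E$_0$-semigroups of type III, each with only scalar local cocycles, such that there is no non-zero morphism between the product systems of any two of them. The conjugacy class of each is dense in $\cale$.
\end{cor}

\providecommand{\bysame}{\leavevmode\hbox to3em{\hrulefill}\thinspace}

\end{document}
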